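\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Continuity of the Secret Key Capacity with Interactive Public Discussion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the secret key capacity with unlimited public discussion depends on the statistics of the underlying source or channel. When the eavesdropper has side information, no finite-letter formula for this capacity is known, and the available bounds do not exclude jumps. We prove that the capacity is continuous at every finite source. The same holds for every finite multiterminal channel with adaptive inputs. As a consequence, on fixed alphabets, finitely many protocols followed by one binning message approach the capacity of all channels to any prescribed accuracy. We also study the neighborhood of channels with zero capacity. The relative entropy to \emph{any} such channel is shown to be a strong converse bound. This gives a continuity bound at these channels that is logarithmic in the alphabet sizes and tight to leading order. For two key holders, it also gives the exact strong converse exponent of every zero-capacity channel.
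\end{abstract}

\section{Introduction}

Two terminals observe the first two components of a memoryless source $(Y_1,Y_2,Z)$, and an eavesdropper observes the third. The terminals may exchange any number of messages over an authenticated public channel. Their aim is to agree on a uniform key about which the eavesdropper knows almost nothing. The largest achievable key rate is the secret key capacity of Maurer \cite{Maurer} and of Ahlswede and Csisz\'ar \cite{AC}. In the channel version of the problem, the terminals also choose inputs that influence the observations.

The statistics of a physical source are known only approximately, so one would like nearby sources to have nearby capacities. This is not automatic. The $n$-fold products of two different sources are almost perfectly distinguishable for large $n$, and a protocol built for one may fail on the other. Secrecy capacities can in fact jump, as happens for arbitrarily varying wiretap channels \cite{BSP}. For one-way discussion, continuity follows from the single-letter formula of \cite{AC}. For interactive discussion no such formula is available, and to our knowledge continuity has not been established.

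We address two questions.
\begin{itemize}
\item[1)] Is the capacity a continuous function of the source or channel? We show that it is, with no assumption on the support or on the positivity of the capacity.
\item[2)] How fast can the capacity grow when one moves away from a channel of zero capacity? We give explicit bounds that use only the fact that the capacity vanishes at that channel. They require no knowledge of why it vanishes.
\end{itemize}

\subsection*{Related Work}

The model was extended to many terminals and to multiaccess channels in \cite{CN04,CN08,CN13}. Upper bounds on the capacity include the intrinsic information \cite{MW}, its reduced version \cite{RW03}, and the bounds of Gohari and Anantharam \cite{GA}. They do not match the known lower bounds in general. Criteria for positive capacity appear in \cite{OW,MW,GGK}. Tyagi and Watanabe \cite{TW} obtained converses by testing the source against one in which the terminals are conditionally independent.

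The corresponding questions for entanglement have received more attention. Vidal \cite{Vidal} proved that distillable entanglement is continuous on open sets of distillable states. Leung and Smith \cite{LS} obtained a similar result for the two-way assisted quantum capacity. Both proofs write one resource as a mixture involving the other and pay for the remainder with distilled entanglement, which requires a positive rate. Lower semicontinuity of distillable entanglement is proved in \cite{Takagi,Tirone}. Recently, Schmitt and Sutter \cite{SS} proved asymptotic continuity of distillable entanglement for all states. Their proof uses entanglement-assisted state conversion and concerns a different task from classical key agreement. A relative entropy of secrecy for quantum states is studied in \cite{Blakaj}.

Our proofs borrow the mixture decomposition from \cite{Vidal,LS}. They also use the principle of Renner and Wolf \cite{RW03} that giving a variable to the eavesdropper costs at most its entropy. The argument for lower semicontinuity is the classical counterpart of the one in \cite{Takagi}. The change of measure in Section~\ref{sec:zero} is in the spirit of \cite{TW}.

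\subsection*{Contribution and Organization}

Section~\ref{sec:cont} proves continuity in a model that contains the source, channel and multiaccess models. The remainder of the mixture is simulated in public, so no key is needed to pay for it. The proof therefore also covers the boundary of the zero-capacity set. Section~\ref{sec:zero} treats channels near that set. Its main step shows that a long key obtained with exponentially small probability can be verified by hashing, and then certifies positive capacity.

Our explicit bounds do not cover all pairs of channels. At a channel of positive capacity whose legitimate outputs have zero-probability values, we prove continuity but give an explicit bound in one direction only. We also do not settle the strong converse at positive capacity.

\textit{Notation}: All alphabets are finite and logarithms are to base two. We write $[1:m]=\{1,\dots,m\}$, $h$ for the binary entropy function, and
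\[
\psi(t,k)=h(t)+t\log k .
\]
For channels $V,W$ on the same alphabets, $\delta(V,W)$ is the maximum over inputs $x$ of the total variation distance between $V(\cdot|x)$ and $W(\cdot|x)$. Likewise, $D(V\|W)=\max_x D(V(\cdot|x)\|W(\cdot|x))$. Inequalities between channels are entrywise.

\section{Continuity of the Secret Key Capacity}\label{sec:cont}

\subsection{Problem Formulation}

There are $m\ge2$ terminals. Terminal $j$ has input alphabet $\cX_j$ and output alphabet $\cY_j$. Put $\cX=\prod_j\cX_j$ and $\cY=\prod_j\cY_j$. The terminals are connected by a memoryless channel $W(y,z|x)$, whose output $z\in\cZ$ goes to the eavesdropper. We write $W(y|x)$ for the marginal on the legitimate outputs. The key is to be shared by a fixed set $\cA\subseteq[1:m]$ with $1\in\cA$ and $|\cA|\ge2$. The other terminals act as helpers.

\begin{definition}
In an \emph{$n$-use protocol} $\Pi$, the terminals start with independent private random variables of finite range. The \emph{view} of a terminal consists of its private variable, its channel outputs so far, and all public messages so far. The protocol is a fixed finite sequence of steps of two kinds.
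\begin{itemize}
\item In a \emph{discussion step}, one terminal announces a function of its view.
\item In a \emph{channel use}, every terminal applies a function of its view as its input and receives its output. There are exactly $n=n(\Pi)\ge1$ such steps.
\end{itemize}
At the end, each $j\in\cA$ computes from its view an output $U_j$ in a set $\cU$ of size $M$. The eavesdropper observes $E=(F,Z^n)$, where $F$ is the list of public messages. \hfill$\lozenge$
\end{definition}

The quality of the outputs as a key is measured by
\begin{equation}\label{eq:s}
s(\Pi,W)=\sum_{k,e}\min\Big\{\PP(U_j=k\ \forall j\in\cA,\ E=e),\ \frac{\PP(E=e)}{M}\Big\}.
\end{equation}
Thus $1-s(\Pi,W)$ is the total variation distance from the ideal situation in which all outputs are equal, uniform and independent of $E$.

\begin{definition}
A rate $R$ is \emph{achievable} over $W$ if there are $n$-use protocols $\Pi_n$ with output alphabets of sizes $M_n$ such that
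\[
\liminf_{n\to\infty}\frac1n\log M_n\ge R,\qquad s(\Pi_n,W)\to1 .
\]
The \emph{secret key capacity} $C(W)$ is the supremum of the achievable rates. \hfill$\lozenge$
\end{definition}

Our bounds involve the alphabet parameter
\begin{equation}\label{eq:d}
d=\min_{j_0\in[1:m]}\ \prod_{j\ne j_0}|\cX_j||\cY_j| .
\end{equation}

\subsection{Results}

\begin{theorem}\label{thm:cont}
Fix the alphabets and the set $\cA$.
\begin{itemize}
\item[i)] The capacity $C$ is a continuous function on the set of all channels.
\item[ii)] If $V\ge(1-\eta)W$ with $\eta\in[0,1]$, then
\begin{equation}\label{eq:mix}
C(V)\le C(W)+\psi(\eta,d).
\end{equation}
\item[iii)] Suppose that $\delta(V,W)\le\epsilon$ and that $V(y|x)\ge(1-\eta)W(y|x)$ for all $x,y$, where $\epsilon,\eta\ge0$ and $\epsilon+\eta\le1/2$. Then
\begin{equation}\label{eq:marg}
C(V)\le C(W)+\psi(\eta,d)+\psi(\epsilon+\eta,|\cX||\cY|).
\end{equation}
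\end{itemize}
\hfill$\square$
\end{theorem}

We comment on the statement before proving it.

\begin{remark}[Special cases]
If $m=2$ and both input alphabets are singletons, then $W$ is a source, $C(W)$ is the secret key rate $S(Y_1;Y_2\|Z)$, and $d=\min\{|\cY_1|,|\cY_2|\}$. If only terminal~1 has an input, we obtain the channel models of \cite{Maurer,AC,CN08}. Several inputs give multiaccess models as in \cite{CN13}, and two-way channels with public discussion.
\end{remark}

\begin{remark}[A two-sided modulus]\label{rem:two}
Suppose that $V(y|x)$ and $W(y|x)$ have the same support and that their nonzero entries are at least $\mu$. If $\delta(V,W)\le\epsilon\le\mu/4$, then part iii) applies in both directions with $\eta=\epsilon/\mu$. It gives
\[
|C(V)-C(W)|\le2\,\psi(2\epsilon/\mu,\,|\cX||\cY|).
\]
This bound depends neither on $|\cZ|$ nor on the support of the eavesdropper's observation.
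\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cont}]
For a protocol $\Pi$ run over $W$, define
\[
\Phi(\Pi,W)=H(U_1|E)-\max_{j\in\cA}H(U_1|U_j).
\]
We use the following multi-letter form of the binning bound of \cite{Maurer,AC}.

\begin{lemma}\label{lem:formula}
For every channel $W$,
\[
C(W)=\sup_\Pi\frac{\Phi(\Pi,W)}{n(\Pi)} .
\]
Each positive value of the ratio is approached by independent repetitions of $\Pi$ followed by one message from terminal~1.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\textbf{Public simulation (part ii)}:
The case $\eta=0$ is trivial. For $\eta>0$, write $V=(1-\eta)W+\eta W'$, where $W'$ is a channel. Let $j_0$ attain the minimum in \eqref{eq:d} and fix an input $x_0\in\cX$. Given an $n$-use protocol $\Pi$, we construct an $n$-use protocol $\Pi'$ which, over $W$, imitates $\Pi$ over $V$.

The discussion steps of $\Pi$ are unchanged. Before the $i$-th channel use, terminal $j_0$ announces a fresh bit $T_i\sim\mathrm{Bernoulli}(\eta)$. Let $X_i$ be the input prescribed by $\Pi$.
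\begin{itemize}
\item[1)] If $T_i=0$, the terminals apply $X_i$ to the channel. Its output is called $(Y_i,Z_i)$.
\item[2)] If $T_i=1$, every terminal $j\ne j_0$ announces its component of $X_i$. Terminal $j_0$ privately draws $(Y_i,Z_i)\sim W'(\cdot|X_i)$ and announces the components of $Y_i$ belonging to the other terminals. The physical channel is used with input $x_0$, and the terminals ignore its outputs.
\end{itemize}
When $T_i=0$, the announcements in case 2) are replaced by blanks, so the schedule is fixed. In both cases each terminal continues $\Pi$ with its component of $Y_i$.

Given the past and $X_i$, the pair $(Y_i,Z_i)$ has law $V(\cdot|X_i)$. Let $F$ denote the messages belonging to $\Pi$. Then $((U_j)_{j\in\cA},F,Z^n)$ has exactly the law that it has when $\Pi$ runs over $V$.

Let $G_i$ consist of $T_i$ and the announcements that follow it. It takes one fixed value with probability $1-\eta$, and at most $d$ values otherwise. Hence $H(G_i)\le\psi(\eta,d)$. At the times with $T_i=1$, the eavesdropper's physical observations can be read from an i.i.d.\ sequence $N^n$, with the $Z$-marginal of $W(\cdot|x_0)$, that is independent of all the other variables. Her view $E'$ in $\Pi'$ is therefore a function of $(F,Z^n,G^n,N^n)$, and
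\begin{align*}
H(U_1|E')&\ge H(U_1|F,Z^n,G^n,N^n)\\
&\overset{(a)}{=}H(U_1|F,Z^n,G^n)\\
&\overset{(b)}{\ge}H(U_1|F,Z^n)-n\psi(\eta,d),
\end{align*}
where $(a)$ uses the independence of $N^n$, and $(b)$ uses $I(U_1;G^n|F,Z^n)\le\sum_iH(G_i)$. The terms $H(U_1|U_j)$ are unchanged. Thus
\[
\Phi(\Pi',W)\ge\Phi(\Pi,V)-n\psi(\eta,d).
\]
Dividing by $n$ and applying Lemma~\ref{lem:formula} proves \eqref{eq:mix}.

In particular, the capacity is finite. Indeed, let $W_0$ have constant outputs. Over $W_0$, the probability of a transcript factors into one term per terminal, so the private variables are independent given $F$. Hence $\Phi(\Pi,W_0)\le I(U_1;U_j|F)=0$ for any $j\in\cA\setminus\{1\}$, and $C(W_0)=0$. Taking $\eta=1$ in \eqref{eq:mix} gives $C(V)\le\log d$ for every $V$.

\textbf{Changing the eavesdropper's observation (part iii)}:
First let $V$ and $V'$ have the same legitimate marginal, and let $\delta(V,V')\le t\le1/2$. We claim that
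\begin{equation}\label{eq:eve}
C(V)\le C(V')+\psi(t,|\cX||\cY|).
\end{equation}
For each $(x,y)$ with $V(y|x)>0$, couple $V(z|x,y)$ and $V'(z'|x,y)$ maximally. This defines a channel with outputs $(Y,Z,Z')$. Since the legitimate marginals agree, $\PP(Z\ne Z'|X=x)\le t$ for every $x$.

Run a protocol $\Pi$ over this channel. Let $G_i=(X_i,Y_i)$ if $Z_i\ne Z_i'$, and let $G_i$ be blank otherwise. Then $H(G_i)\le\psi(t,|\cX||\cY|)$.

Condition on the views of all terminals. The pairs $(Z_i,Z_i')$ are then independent, and the law of the $i$-th pair depends only on $(X_i,Y_i)$. Now condition also on $(Z^n,G^n)$. If $G_i$ is blank, then $Z_i'=Z_i$. Otherwise the law of $Z'_i$ is determined by $(G_i,Z_i)$. Therefore $(U_1,F)-(Z^n,G^n)-Z'^n$ is a Markov chain, and
\begin{align*}
H(U_1|F,Z'^n)&\ge H(U_1|F,Z^n,G^n,Z'^n)\\
&=H(U_1|F,Z^n,G^n)\\
&\ge H(U_1|F,Z^n)-n\psi(t,|\cX||\cY|).
\end{align*}
The terms $H(U_1|U_j)$ are the same for $V$ and $V'$, so Lemma~\ref{lem:formula} gives \eqref{eq:eve}.

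Now let $V,W$ be as in part iii). Fix $z_0\in\cZ$ and put
\[
V'(y,z|x)=(1-\eta)W(y,z|x)+\big[V(y|x)-(1-\eta)W(y|x)\big]\mathbf 1\{z=z_0\}.
\]
This is a channel with the same legitimate marginal as $V$, and $V'\ge(1-\eta)W$. The latter inequality implies $\delta(V',W)\le\eta$, so $\delta(V,V')\le\epsilon+\eta$. Applying \eqref{eq:eve} to $(V,V')$ and \eqref{eq:mix} to $(V',W)$ proves \eqref{eq:marg}.

\textbf{Continuity (part i)}:
Let $V_k\to W$. For a fixed protocol $\Pi$, the joint law of the outputs and $E$ is supported on a fixed finite set. Its entries are polynomials in the entries of the channel. So $\Phi(\Pi,\cdot)$ is continuous, and
\[
\liminf_kC(V_k)\ge\lim_k\frac{\Phi(\Pi,V_k)}{n(\Pi)}=\frac{\Phi(\Pi,W)}{n(\Pi)} .
\]
Taking the supremum over $\Pi$ gives $\liminf_kC(V_k)\ge C(W)$.

For the other direction, let $\mu>0$ be the smallest nonzero entry of $W$, and put $\eta_k=\delta(V_k,W)/\mu$. Then $\eta_k\to0$. Where $W(y,z|x)>0$, we have
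\[
V_k(y,z|x)\ge W(y,z|x)-\mu\eta_k\ge(1-\eta_k)W(y,z|x).
\]
Where $W(y,z|x)=0$, the inequality $V_k\ge(1-\eta_k)W$ is trivial. By \eqref{eq:mix}, $\limsup_kC(V_k)\le C(W)$.
\end{IEEEproof}

Continuity makes the convergence in Lemma~\ref{lem:formula} uniform.

\begin{corollary}\label{cor:finite}
For fixed alphabets and every $\gamma>0$, there are finitely many protocols $\Pi_1,\dots,\Pi_L$ such that every channel $W$ satisfies
\[
C(W)-\gamma\le\max_{l\in[1:L]}\frac{\Phi(\Pi_l,W)}{n(\Pi_l)}\le C(W).
\]
In particular, a number of discussion rounds that depends only on the alphabets and on $\gamma$ suffices to come within $\gamma$ of the capacity.
\end{corollary}
\begin{IEEEproof}
For each $\Pi$, the set $\{W:\Phi(\Pi,W)/n(\Pi)>C(W)-\gamma\}$ is open by Theorem~\ref{thm:cont}. By Lemma~\ref{lem:formula}, these sets cover the compact set of channels, so finitely many of them do. The repetitions in Lemma~\ref{lem:formula} can be run in parallel, so they add no rounds of discussion.
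\end{IEEEproof}

\subsection{Binary Example}

We take $m=2$ and no inputs.
\begin{itemize}
\item[1)] Let $W$ give the symbol $0$ to both terminals. Let $V$ give both of them the same $\mathrm{Bernoulli}(\eta)$ bit. In both cases $Z$ is constant. Then $C(W)=0$ and $C(V)=I(Y_1;Y_2)=h(\eta)$, while \eqref{eq:mix} gives $C(V)\le h(\eta)+\eta$. If the symbol $1$ is replaced by a uniform symbol from a set of size $d-1$, then $C(V)=h(\eta)+\eta\log(d-1)$. Thus both terms of $\psi(\eta,d)$ are needed.

\item[2)] Let $(Y_1,Y_2)$ be a doubly symmetric binary source with crossover probability $p$. The eavesdropper sees an erasure with probability $q$ and sees $(Y_1,Y_2)$ otherwise. The capacity $C(p,q)$ of this source has been studied in \cite{MW,GGK} and is unknown in general. By Theorem~\ref{thm:cont}, it is continuous on $[0,1]^2$. Part iii) with $\eta=0$ gives
\[
|C(p,q)-C(p,q')|\le h(|q-q'|)+2|q-q'|
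\]
for all $p$, whenever $|q-q'|\le1/2$.
\end{itemize}

\section{Channels Near the Zero-Capacity Set}\label{sec:zero}

At a general channel, Theorem~\ref{thm:cont} gives a modulus that depends on the smallest nonzero probabilities. We now remove this dependence at channels of zero capacity.

\subsection{Problem Formulation}

We keep the model of Section~\ref{sec:cont}, but allow $s(\Pi,W)$ to be small.

\begin{definition}
A number $R_0$ is a \emph{strong converse bound} for $V$ if $s(\Pi_n,V)\to0$ for every sequence of $n$-use protocols with $\liminf_n\frac1n\log M_n>R_0$. \hfill$\lozenge$
\end{definition}

Every strong converse bound is at least $C(V)$. To compare two channels, we run the protocol over $V$ and use the log-likelihood ratio
\[
\Lambda=\sum_{i=1}^n\log\frac{V(Y_i,Z_i|X_i)}{W(Y_i,Z_i|X_i)},
\]
with $\Lambda=+\infty$ if a denominator vanishes. A subscript on $\PP$ indicates the channel over which the protocol runs.

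\subsection{Result}

\begin{theorem}\label{thm:zero}
Let $C(W)=0$, and let $V$ be any channel on the same alphabets. For every protocol $\Pi$ with output alphabet of size $M$, and every real $a$,
\begin{equation}\label{eq:oneshot}
s(\Pi,V)\le\PP_V(\Lambda>a)+2\sqrt{\frac{(2\log M+3)\,2^a}{M}} .
\end{equation}
Consequently:
\begin{itemize}
\item[i)] Every protocol satisfies $s(\Pi,W)\le2\sqrt{(2\log M+3)/M}$, whatever its number of channel uses.
\item[ii)] $D(V\|W)$ is a strong converse bound for $V$, and $s$ decays exponentially in $n$ at every larger rate. In particular, $C(V)\le D(V\|W)$.
\item[iii)] If $\delta(V,W)\le\epsilon<1$, then
\begin{equation}\label{eq:nearzero}
C(V)\le\epsilon\log d+h(\epsilon)+\log\frac1{1-\epsilon} .
\end{equation}
\end{itemize}
\hfill$\square$
\end{theorem}

\begin{remark}[Tightness]
Let $|\cA|=2$. The two key holders can ignore the channel and output independent uniform elements of a fixed subset of $\cU$ of size $\lfloor\sqrt M\rfloor$. By \eqref{eq:s}, this gives $s=\lfloor\sqrt M\rfloor/M$. Together with part i), it follows that the best value of $s$ at rate $R>0$ is $2^{-nR/2+O(\log n)}$ for \emph{every} channel of zero capacity.

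Part ii) holds with equality for a two-terminal source with constant $Z$, when $W$ is the product of its marginals. The first binary example shows that \eqref{eq:nearzero} is tight up to an additive $O(\epsilon)$ for small $\epsilon$, uniformly in $d\ge2$.
\end{remark}

\begin{remark}[Quadratic onset]
Suppose that $C(W)=0$ and that the nonzero entries of $W$ are at least $\mu$. Let the support of $V$ be contained in that of $W$. Bounding relative entropy by the $\chi^2$-divergence in part ii) gives
\[
C(V)\le\frac{2\log e}{\mu}\,\delta(V,W)^2 .
\]
So the capacity cannot leave zero at a linear rate along any differentiable family of channels with fixed support.

When the terminals are conditionally independent given $Z$ under a source $W$, part ii) is the type of bound given in \cite{TW}. Theorem~\ref{thm:zero} allows any $W$ of zero capacity in its place.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:zero}]
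We first show that a channel of zero capacity cannot produce a long key even on a rare event. The terminals need not be able to recognize the event.

\begin{lemma}\label{lem:verify}
Let $C(W)=0$, and let $\Pi$ be a protocol with output alphabet of size $M$. Suppose that
\[
0\le\nu(k,e)\le\PP_W(U_j=k\ \forall j\in\cA,\ E=e)\qquad\text{for all }k,e.
\]
Put $\gamma=\sum_{k,e}\nu(k,e)$ and $\pi=\sum_e\max_k\nu(k,e)$. Then
\[
\gamma^2\le4(2\log M+3)\,\pi .
\]
\end{lemma}

\begin{IEEEproof}
Assume that $\gamma^2>4(2\log M+3)\pi$. Then $\gamma>0$, and hence $\pi\ge\gamma/M>0$. Define
\[
b=\log\frac\gamma\pi,\qquad \ell=\Big\lceil\log\frac{2\log M+3}{\gamma}\Big\rceil .
\]
We have $\ell\ge1$ and $b\le\log M$. The assumption gives
\[
b>\log\frac{2\log M+3}{\gamma}+2>\ell+1 .
\]

Extend $\Pi$ to a protocol $\Pi'$ by an equality test. Terminal~1 draws a uniformly random function $f:\cU\to\{0,1\}^\ell$ and announces $f$ and $f(U_1)$. Each $j\in\cA$ announces whether $f(U_j)=f(U_1)$. If all of them report agreement, the new outputs are $U_j'=U_j$. Otherwise they all output one fixed element of $\cU$. Let $E'$ be the eavesdropper's view in $\Pi'$.

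\textit{Reliability analysis}:
The event $U_1'\ne U_j'$ requires $U_1\ne U_j$ and $f(U_1)=f(U_j)$. Its probability is therefore at most $2^{-\ell}\le1/2$. By Fano's inequality,
\begin{align}
H(U_1'|U_j')&\le h(2^{-\ell})+2^{-\ell}\log M\nonumber\\
&\overset{(a)}{\le}2^{-\ell}(\ell+2+\log M)\nonumber\\
&\overset{(b)}{\le}\gamma\,\frac{2\log M+2}{2\log M+3}<\gamma,\label{eq:rel}
\end{align}
where $(a)$ uses $h(t)\le t\log(e/t)$, and $(b)$ uses $\ell\le\log M$ and the definition of $\ell$.

\textit{Secrecy analysis}:
We define an auxiliary event $\Gamma$ for the analysis only. When all outputs of $\Pi$ equal $k$ and $E=e$, declare $\Gamma$ with probability $\nu(k,e)/\PP_W(U_j=k\ \forall j\in\cA,\ E=e)$, using fresh randomness. In all other cases $\Gamma$ does not occur. Then
\[
\PP_W(\Gamma,\ U_1=k,\ E=e)=\nu(k,e),
\]
and $f$ is independent of $(U_1,E,\mathbf 1_\Gamma)$. On $\Gamma$, all terminals report agreement and $U_1'=U_1$. Hence
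\begin{align}
H(U_1'|E')&\ge H(U_1'|E',\mathbf 1_\Gamma)\nonumber\\
&\ge\gamma\,H(U_1|E,f,f(U_1),\Gamma)\nonumber\\
&\overset{(c)}{\ge}\gamma\,\big(H(U_1|E,\Gamma)-\ell\big)\nonumber\\
&\overset{(d)}{\ge}\gamma(b-\ell)>\gamma.\label{eq:sec}
\end{align}
Step $(c)$ holds because $f$ is independent of $(U_1,E)$ given $\Gamma$, and $f(U_1)$ has $\ell$ bits. For $(d)$, entropy is at least min-entropy, so Jensen's inequality gives
\[
H(U_1|E,\Gamma)\ge-\log\sum_e\max_k\frac{\nu(k,e)}{\gamma}=b .
\]

By \eqref{eq:rel} and \eqref{eq:sec}, $\Phi(\Pi',W)>0$. Lemma~\ref{lem:formula} then gives $C(W)>0$, a contradiction.
\end{IEEEproof}

\textbf{Change of measure}:
A run of $\Pi$ is specified by the private variables and by $(Y^n,Z^n)$, since these determine the inputs and the messages. For a run with positive probability under $V$ and finite $\Lambda$, its probability under $V$ is $2^\Lambda$ times its probability under $W$. Therefore
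\[
\nu(k,e)=2^{-a}\min\Big\{\PP_V(U_j=k\ \forall j\in\cA,\ E=e,\ \Lambda\le a),\ \frac{\PP_V(E=e)}M\Big\}
\]
satisfies the hypothesis of Lemma~\ref{lem:verify}. Comparing with \eqref{eq:s}, we find
\[
\gamma\ge2^{-a}\big(s(\Pi,V)-\PP_V(\Lambda>a)\big),\qquad \pi\le\frac{2^{-a}}M .
\]
The lemma gives $\gamma\le2\sqrt{(2\log M+3)2^{-a}/M}$. Multiplying by $2^a$ proves \eqref{eq:oneshot}.

\textbf{Consequences}:
Part i) is the case $V=W$, $a=0$.

For part ii), we may assume that $D(V\|W)<\infty$. Under $V$, the summands of $\Lambda$ are bounded by a constant depending only on $V$ and $W$. Each has conditional mean at most $D(V\|W)$ given the past and the current input. For $t>0$, the Azuma--Hoeffding inequality shows that $\PP_V(\Lambda>n(D(V\|W)+t))$ decays exponentially in $n$, uniformly over protocols. Suppose that $\log M\ge n(D(V\|W)+2t)$, and take $a=n(D(V\|W)+t)$. Since $(2\log M+3)/M$ is decreasing for $M\ge2$, the second term of \eqref{eq:oneshot} also decays exponentially.

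For part iii), let
\[
c_x=\sum_{y,z}\min\{V(y,z|x),W(y,z|x)\}\ge1-\epsilon ,
\]
and define the channel $Q(y,z|x)=\min\{V(y,z|x),W(y,z|x)\}/c_x$. Then $V\ge(1-\epsilon)Q$ and $W\ge(1-\epsilon)Q$. The second inequality and part ii) give
\[
C(Q)\le D(Q\|W)\le\log\frac1{1-\epsilon} .
\]
The first inequality and \eqref{eq:mix} give $C(V)\le C(Q)+\psi(\epsilon,d)$. Adding the two bounds proves \eqref{eq:nearzero}.
\end{IEEEproof}

\section{Conclusion}

The secret key capacity with interactive public discussion is continuous on the whole set of finite sources and channels, for any number of terminals. The modulus is explicit when the legitimate outputs keep their support, and at every channel of zero capacity. At the latter channels, the relative entropy is a strong converse bound and the continuity bound is tight to leading order.

It remains open whether a bound of the form $|C(V)-C(W)|\le g(\delta(V,W))\log(|\cX||\cY|)$, with $g(t)\to0$ as $t\to0$, holds for all pairs of channels. By the decomposition in the proof of \eqref{eq:nearzero}, what is missing is an upper bound on $C(Q)-C(W)$ when $W\ge(1-\epsilon)Q$ and $C(W)>0$.

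\appendix[Proof of Lemma~\ref{lem:formula}]

\emph{Converse}:
Let $s(\Pi,W)=1-\beta$. Then $\PP(U_1\ne U_j)\le\beta$, so Fano's inequality gives $H(U_1|U_j)\le1+\beta\log M$.

Couple $U_1$, given $E$, with a uniform variable $K$ that is independent of $E$, so that $\PP(U_1\ne K)\le\beta$. Then
\[
\log M=H(K|E)\le H(U_1|E)+H(K|U_1)\le H(U_1|E)+1+\beta\log M .
\]
Hence $\Phi(\Pi,W)\ge(1-2\beta)\log M-2$. Applying this to a sequence of protocols with $\beta\to0$ shows that no achievable rate exceeds the supremum.

\emph{Achievability}:
We use the leftover hash lemma in the following form \cite{BBCM,RW05}. Suppose that $\PP(P_{U|E}(U|E)>2^{-t})\le\beta$. Let $\phi$ be an independent, uniformly random function into a set of size $L$. Then the law of $(\phi(U),\phi,E)$ is within total variation distance
\[
\beta+\tfrac12\sqrt{L2^{-t}}
\]
of the law in which $\phi(U)$ is replaced by an independent uniform variable.

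Fix $\Pi$ with $\Phi=\Phi(\Pi,W)>0$. Put $r=\max_{j\in\cA}H(U_1|U_j)$, and let $0<\theta<\Phi/3$. Run $\Pi$ independently $N$ times. Terminal~1 draws independent, uniformly random functions $f$ and $g$ on $\cU^N$, with ranges of sizes $\lceil2^{N(r+\theta)}\rceil$ and $\lceil2^{N(\Phi-3\theta)}\rceil$. It announces $(f,g,f(U_1^N))$ and keeps $g(U_1^N)$ as the key.

Terminal $j\in\cA\setminus\{1\}$ lists the sequences whose conditional probability given $U_j^N$ is at least $2^{-N(r+\theta/2)}$. This list has at most $2^{N(r+\theta/2)}$ members. By the law of large numbers, it contains $U_1^N$ with probability tending to one. The probability that another member has the announced value of $f$ is at most $2^{-N\theta/2}$. So all terminals in $\cA$ recover $U_1^N$, and hence the key, with probability tending to one.

Apply the leftover hash lemma to $\phi=(f,g)$ with $t=N(H(U_1|E)-\theta)$. The law of large numbers gives $\beta\to0$, and $L\le4\cdot2^{N(H(U_1|E)-2\theta)}$. Therefore $(f(U_1^N),g(U_1^N))$ is asymptotically uniform and independent of $(f,g,E^N)$. In particular, the key is asymptotically uniform and independent of the eavesdropper's whole view, so $s\to1$.

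Block lengths that are not multiples of $n(\Pi)$ are handled by ignoring fewer than $n(\Pi)$ channel uses. Thus $(\Phi-3\theta)/n(\Pi)$ is achievable. Letting $\theta\to0$ completes the proof. \hfill$\blacksquare$

\end{document}
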